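# Critical temperature and condensate fraction of a trapped Rashba Bose gas at arbitrary spin-orbit coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the critical temperature and condensate fraction of an ideal, harmonically trapped Bose gas with Rashba spin-orbit coupling, with errors that are uniform in the dimensionless coupling strength $\lambda$. The semi-classical theory omits $4\lambda^2k_BT/\hbar\omega_\perp$ atoms, which occupy the lowest rotational band. Including them gives the critical temperature of $N$ atoms to a relative accuracy $O(N^{-1/4})$ for every $\lambda$. The semi-classical $N^{2/3}$ law in two dimensions turns out to describe the filling of this band and not of the ground state. In three dimensions, the $N^{2/5}$ law describes the ground state only for $N^{1/6}\ll\lambda\ll N^{3/8}$. At stronger coupling, $k_BT_c\simeq N\hbar\omega_\perp/4\lambda^2$ in both dimensions. The condensate fraction equals the semi-classical one times a universal function, which we obtain in the grand-canonical and canonical ensembles. Finite size corrections are also derived.

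## I. Introduction

Synthetic spin-orbit (SO) coupling, first realized for bosons in $^{87}$Rb [1], makes it possible to reshape the single-particle dispersion of a quantum gas [2]. The Rashba form is an extreme case, since its dispersion has a whole circle of minima. A uniform ideal Rashba gas therefore shows no Bose-Einstein condensation (BEC) at finite temperature, even in three dimensions (3D). Condensation can be restored by interactions [3] or by a trap.

The trapped ideal gas was analyzed by Hu and Liu [4]. From the semi-classical density of states they obtained a critical number $N_{sc}(T)$. The resulting transition temperature $T_{sc}$ scales at strong coupling as $N^{2/3}$ in two dimensions (2D) and as $N^{2/5}$ in 3D. They added a zero-point correction in 3D, and remarked that the discreteness of the low excited levels might matter at large coupling. Semi-classical calculations have since been made for Raman and Rabi couplings [5–7]. To our knowledge, the Rashba results have not been given error bounds or extended to the regime where these low levels dominate.

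The levels in question form a nearly flat rotational band [8,9]. Such bands are known to produce generalized condensation [10] and two-step condensation [11] in very anisotropic containers. The closest example is the channel potential reviewed in Ref. [12], and canonical occupations in elongated boxes were found in Ref. [13]. Those models have explicit, separable spectra. The Rashba spectrum is not explicit, and it has to be controlled at all energies and couplings at once.

In this paper we obtain that control. In trap units, we prove that the solution $T_*$ of

$$N=N_{sc}(T_*)+4\lambda^2T_* \tag{1}$$

gives the critical temperature with relative error $O(N^{-1/4})$, uniformly in $\lambda$. In 2D the second term is of leading order whenever the coupling affects $T_{sc}$ at leading order. In 3D it competes with the known finite size correction at moderate coupling, and dominates for $\lambda\gg N^{3/8}$. We also find the condensate fraction uniformly in coupling and temperature. The main tool is a two-sided bound on the partition function that does not depend on $\lambda$.

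Section II introduces the model and its low-lying spectrum, and Sec. III establishes the bound on the partition function. Section IV gives the critical temperature and condensate fraction, and Sec. V the finite size corrections. We conclude in Sec. VI. The longer proofs are in Appendices A–C.

## II. Model Hamiltonian and single-particle energy spectrum

We set $\hbar=M=\omega_\perp=k_B=1$, where $M$ is the atomic mass and $\omega_\perp$ the radial trap frequency. The planar Hamiltonian is

$$h=\tfrac12(p^2+r^2+\lambda^2)+\lambda(\sigma_xp_y-\sigma_yp_x). \tag{2}$$

Here $\lambda\ge0$ is the coupling $\lambda_{SO}$ of Ref. [4], and the constant $\lambda^2/2$ places the classical minimum at zero. In 3D one adds the axial energy $\gamma(n_z+\frac12)$, with a fixed aspect ratio $\gamma=\omega_z/\omega_\perp$. The dimension is denoted by $d$. The positive constants $c$ and $C$, and those implied by $O(\cdot)$, depend at most on $\gamma$ unless stated otherwise.

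The levels $E_{nm}$ of $h$, with $n,m=0,1,\dots$, are Kramers doublets of angular momentum $\pm j$, where $j=m+\frac12$. They are continuous in $\lambda$ and strictly increasing in $n$ and $m$ (Appendix A). The ground level is therefore a single doublet, and its gap is bounded below on any bounded range of $\lambda$.

At large coupling the excitation energies $\Delta_{nm}=E_{nm}-E_{00}$ approach the known rotor form [8,9]

$$\delta_{nm}=n+\frac{m(m+1)}{2\lambda^2}. \tag{3}$$

We need the error in this approximation. Appendix A shows that there are constants $\lambda_0$ and $c_0$ such that, for $\lambda\ge\lambda_0$, we have $E_{00}=\frac12+O(\lambda^{-2})$ and

$$\begin{aligned}
|\Delta_{nm}-\delta_{nm}|&\le C\lambda^{-2}\delta_{nm}(1+\delta_{nm})\le\tfrac12\delta_{nm}&&\text{if }\delta_{nm}\le c_0\lambda^2,\\
\Delta_{nm}&\ge c_0\lambda^2/4&&\text{otherwise.}
\end{aligned} \tag{4}$$

Let $E_0$ be the ground-state energy, equal to $E_{00}$ in 2D and $E_{00}+\gamma/2$ in 3D. Let $\Delta_i$ be the energy of state $i$ above it. As usual for a trapped gas [14], the critical temperature is defined by saturation of the excited states:

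$$N=N_c(T_c),\qquad N_c(T)=\sum_{\Delta_i>0}\frac1{e^{\Delta_i/T}-1}. \tag{5}$$

This is the condition that Ref. [4] evaluates semi-classically. In Sec. IV C we compute the ground-state population itself, so our conclusions do not rest on this convention.

## III. Semi-classical partition function

### A. Phase-space integrals

The classical counterpart of $Z(t)=\mathrm{Tr}\,e^{-th}$, summed over both helicities, is

$$Z_{sc}(t)=\frac1t\int_{-\infty}^{\infty}|k|\,e^{-t(k-\lambda)^2/2}\,dk=\sqrt{2\pi}\,\lambda t^{-3/2}+R(t). \tag{6}$$

The term $R$ is twice the contribution of $k<0$. The integral is smallest at $\lambda=0$, so

$$0\le R(t)\le2t^{-2}e^{-t\lambda^2/2},\qquad Z_{sc}(t)\ge2t^{-2}. \tag{7}$$

With $\alpha=\lambda/\sqrt T$, the integrals $\mathcal I_{2D}$ and $\mathcal I_{3D}$ of Ref. [4] can be written as

$$I_d(\alpha)=T^{-2}\sum_{l\ge1}l^{2-d}Z_{sc}(l/T). \tag{8}$$

They satisfy $I_d(0)=2\zeta(d)$, and $I_d\simeq\sqrt{2\pi}\,\zeta(d-\frac12)\,\alpha$ for $\alpha\gg1$. The semi-classical critical number and its zero-point correction [4] are

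$$\begin{aligned}
N_{sc}&=T^2I_2(\alpha),& N_{zp}&=0&&\text{(2D)},\\
N_{sc}&=T^3I_3(\alpha)/\gamma,& N_{zp}&=E_0T^2I_2(\alpha)/\gamma&&\text{(3D)}.
\end{aligned} \tag{9}$$

The temperature $T_{sc}$ solves $N_{sc}=N$. By Eqs. (6) and (7), $N_{sc}$ lies between two constant multiples of $T^d+\lambda T^{d-1/2}$.

### B. Accuracy of the semi-classical approximation

To compare $Z$ with $Z_{sc}$, we replace $r^2$ by $\omega^2r^2$ in Eq. (2) and call the partition function $Z_\omega$. For eigenstates $a,b$ with Gibbs probabilities $\rho_a,\rho_b$, define

$$\Omega_{ab}=E_b-E_a,\qquad W_{ab}=|\langle a|x|b\rangle|^2\,\frac{\rho_a-\rho_b}{\Omega_{ab}}\ge0,$$

where the ratio means $t\rho_a$ if $\Omega_{ab}=0$. These weights obey two sum rules that do not involve $\lambda$:

$$\sum_{ab}W_{ab}=\frac1{\omega^2},\qquad\sum_{ab}W_{ab}\Omega_{ab}^2=\langle[x,[h,x]]\rangle=1. \tag{10}$$

The first sum is the static polarizability. A uniform force $F$ only displaces the trap and lowers every level by $F^2/2\omega^2$, which gives its value. The second rule holds because the SO term is linear in momentum.

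Detailed balance gives $\langle x^2\rangle=\sum W_{ab}\,\psi(\Omega_{ab}^2)$, where

$$\psi(u)=\frac{\sqrt u}2\coth\frac{t\sqrt u}2=\frac1t+\frac2t\sum_{k\ge1}\frac u{u+(2\pi k/t)^2}.$$

This function is concave and at least $1/t$. Jensen's inequality, used as by Falk and Bruch [15], then yields

$$\frac1{t\omega^2}\le\langle x^2\rangle\le\frac1{2\omega}\coth\frac{t\omega}2. \tag{11}$$

Since $\partial_\omega\ln Z_\omega=-2t\omega\langle x^2\rangle$, we obtain

$$\frac2\omega-t\coth\frac{t\omega}2\le\partial_\omega\ln(\omega^2Z_\omega)\le0.$$

The limit $\omega\to0$ follows from the coherent-state inequalities [16]. They state that the partition function lies between the phase-space integrals of $\mathrm{tr}_{\rm spin}\,e^{-tH}$, with $H$ the lower or the upper symbol of the Hamiltonian. Here these symbols are the classical Hamiltonian plus or minus $\omega$, so $e^{-t\omega}\le\omega^2Z_\omega/Z_{sc}\le e^{t\omega}$. Integrating from $\omega=0$ to $\omega=1$, we arrive at

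$$\left[\frac{t/2}{\sinh(t/2)}\right]^2\le\frac{Z(t)}{Z_{sc}(t)}\le1\qquad\text{for all }t>0,\ \lambda\ge0. \tag{12}$$

The lower bound is attained at $\lambda=0$. The relative error of the semi-classical partition function is thus at most $t^2/12$, however strong the coupling. Letting $t\to\infty$ also gives $0\le E_{00}\le1$.

## IV. Critical temperature and condensate fraction

The Bose sum (5) involves $Z(l/T)$ for all $l\ge1$. Equation (12) controls the terms with $l\ll T$. The terms with large $l$ probe the lowest band, whose capacity according to Eq. (3) is

$$\sum_{m\ge1}\frac2{e^{m(m+1)/2\lambda^2T}-1}=4\lambda^2T+O(\lambda T^{1/2}). \tag{13}$$

Here we used $\sum_{m\ge1}1/[m(m+1)]=1$ and $0\le u^{-1}-(e^u-1)^{-1}\le\min(1,u^{-1})$. The sum is dominated by the first few doublets, so a smooth density of states cannot reproduce it.

The two ranges of $l$ are matched in Appendix B. The result, valid for all $\lambda\ge0$ and $T>0$, is

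$$N_c=N_{sc}+N_{zp}+4\lambda^2T+b_d\lambda T+O\!\left(\lambda T^{1/2}+\lambda^{2/3}T+T\ln(2+T)\right). \tag{14}$$

The coefficient is $b_d=\sqrt{2\pi}\int_0^\infty t^{-1/2}g_d(t)\,dt$, with

$$g_2=\frac1{e^t-1}-\frac1t,\qquad g_3=\frac1{(1-e^{-t})(1-e^{-\gamma t})}-1-\frac1{\gamma t^2}-\frac{1+\gamma}{2\gamma t}. \tag{15}$$

In particular, $b_2=\sqrt2\,\pi\zeta(\frac12)\approx-6.49$.

Let $G=N_{sc}+4\lambda^2T$. Then $T\le CG^{1/d}$ and $\lambda T^{1/2}\le G^{1/2}$. In 3D we also have $\lambda T^{3/2}=(\lambda T^{5/2})^{1/2}(\lambda^2T)^{1/4}\le CG^{3/4}$. Hence $N_c=G+O(\mathcal E)$, where

$$\mathcal E\equiv N_{zp}+\lambda T^{1/2}+\lambda T+T\ln(2+T)\le C(1+G)^{3/4}. \tag{16}$$

At the solution of Eq. (1) this gives $N_c(T_*)=N[1+O(N^{-1/4})]$. Because $N_c(T)/T$ increases with $T$, the temperature $T_c$ lies between $T_*$ and $T_*N/N_c(T_*)$. Therefore

$$T_c=T_*\left[1+O(N^{-1/4})\right]\qquad\text{uniformly in }\lambda\ge0. \tag{17}$$

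### A. Two dimensions

Equation (1) reads

$$N=T_*^2\left[I_2(\alpha)+4\alpha^2\right],\qquad\alpha=\lambda/\sqrt{T_*}. \tag{18}$$

The new term changes the leading-order critical temperature at every nonzero $\alpha$. Since $I_2$ grows only linearly, the new term dominates for $\alpha\gg1$, and

$$T_c\simeq\begin{cases}\sqrt{3N}/\pi,&\lambda\ll N^{1/4},\\ N/(4\lambda^2),&\lambda\gg N^{1/4}.\end{cases} \tag{19}$$

The law $T_{sc}\propto(N/\lambda)^{2/3}$ of Ref. [4] requires $\lambda\gg N^{1/4}$. Throughout that range, $T_c/T_{sc}\propto(N/\lambda^4)^{1/3}\to0$.

The difference is already large at moderate parameters. For $N=10^4$ and $\lambda=10$ one has $T_{sc}\approx28.5$, whereas Eq. (14) with its remainder dropped gives $T_c\approx17$.

### B. Three dimensions

The competing contributions are now of order $T^3$, $\lambda T^{5/2}$ and $\lambda^2T$. Each dominates in its own range:

$$T_c\simeq\begin{cases}\left[\gamma N/2\zeta(3)\right]^{1/3},&\lambda\ll N^{1/6},\\[2pt]\left[\gamma N/\big(\sqrt{2\pi}\,\zeta(\tfrac52)\lambda\big)\right]^{2/5},&N^{1/6}\ll\lambda\ll N^{3/8},\\[2pt]N/(4\lambda^2),&\lambda\gg N^{3/8}.\end{cases} \tag{20}$$

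The first two lines prove the laws of Ref. [4] and give the upper limit of their validity. The third line is independent of $\gamma$ and coincides with the 2D result.

### C. Condensate fraction

We call the doublets with $n=n_z=0$ and $m\le\lambda$ the *ring*, and all other states the *bulk*. Let $N_m$ be the mean population of the doublet $m$ with $n=n_z=0$. Define

$$f=\max\left(1-\frac{N_{sc}(T)}N,\,0\right),\qquad y=\frac{fN}{2\lambda^2T},$$

so that $f$ is the condensate fraction of Ref. [4]. The following two statements are proved in Appendix C.

First, $f$ is the fraction of atoms in the whole ring. In the grand-canonical ensemble, if $N\to\infty$ and $\lambda/N\to0$, then uniformly in $T$

$$N_{\rm ring}/N=f+o(1). \tag{21}$$

The condition on $\lambda$ is equivalent to $T_{sc}\to\infty$.

Second, the ring atoms are shared among the doublets in a universal way. For each fixed $m$, in either ensemble,

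$$\sup_{\lambda\ge0,\;T>0}\left|\frac{N_m}N-f\,\phi_m(y)\right|\longrightarrow0\qquad(N\to\infty). \tag{22}$$

At the endpoints we set $\phi_m(0)=0$, $\phi_0(\infty)=1$, and $\phi_m(\infty)=0$ for $m\ge1$. In the grand-canonical ensemble,

$$\phi_m(y)=\frac{2}{y\,[\nu+m(m+1)]},\qquad y=\sum_{m\ge0}\frac2{\nu+m(m+1)}=\frac{\pi\tanh\big(\pi\sqrt{\nu-1/4}\big)}{\sqrt{\nu-1/4}}, \tag{23}$$

where the second relation determines $\nu>0$. In the canonical ensemble,

$$\phi_m(y)=\frac2{yQ(y)}\int_0^ye^{-m(m+1)u}Q(y-u)\,du, \tag{24}$$

with

$$Q(y)=\sum_{m\ge0}\left[(2m+1)^2y-2\right]e^{-m(m+1)y}=\frac{4\pi^{5/2}e^{y/4}}{y^{3/2}}\sum_{k\ge1}(-1)^{k-1}k^2e^{-\pi^2k^2/y}. \tag{25}$$

The two ensembles give different functions, as they do in elongated boxes [13]. Both satisfy $\phi_0\simeq2y/\pi^2$ for $y\ll1$, and $\phi_0=1-2/y+O(y^{-2})$ for $y\gg1$.

Let $\lambda_*=N^{1/4}$ in 2D and $\lambda_*=N^{3/8}$ in 3D. At a fixed ratio $T/T_{sc}<1$, the gas realizes each of the three types of condensation classified in Ref. [10].

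- For $\lambda\ll\lambda_*$ we have $y\to\infty$. The ground doublet holds the entire fraction $f$ (type I).
- For $\lambda\sim\lambda_*$, $y$ is of order one. Infinitely many doublets are macroscopically occupied (type II). The ground-state fraction sets in quadratically, as $Nf^2/(\pi^2\lambda^2T)$.
- For $\lambda_*\ll\lambda\ll N$ we have $y\to0$. The ring holds the fraction $f$, but no single state is macroscopically occupied (type III).

In the last case the gas condenses in two steps. The ring begins to fill at $T_{sc}$, which is the meaning of the $N^{2/3}$ and $N^{2/5}$ laws in this regime. The ground doublet fills only on the much lower scale $T_c\simeq N/4\lambda^2$, where $f\to1$ and

$$N_0/N\to\phi_0(2T_c/T). \tag{26}$$

This second step is a smooth crossover, with $N_0/N\simeq1-T/T_c$ for $T\ll T_c$. The temperature at which $N_0/N$ takes any prescribed value in $(0,1)$ is therefore of order $N/\lambda^2$.

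## V. Finite size corrections to $T_c$

We now take $N\to\infty$ at fixed $\alpha>0$, the limit in which the SO coupling lowers $T_{sc}$ by a finite factor. Constants in this section may depend on $\alpha$. The remainder in Eq. (14) is then $O(T^{4/3})$.

In 3D we expand Eq. (14) about $T_{sc}$, with $\alpha=\lambda/\sqrt{T_{sc}}$ and $E_0=(1+\gamma)/2+O(\lambda^{-2})$. This gives

$$T_c-T_{sc}=-\frac{\frac12(1+\gamma)I_2(\alpha)+4\gamma\alpha^2+\gamma b_3\alpha\,T_{sc}^{-1/2}}{3I_3(\alpha)-\frac12\alpha I_3'(\alpha)}+O(T_{sc}^{-2/3}). \tag{27}$$

The first term in the numerator is the correction of Ref. [4]. The second is of the same order in $N$, and exceeds the first at large $\alpha$. The third gives a further relative shift of order $N^{-1/2}$.

For the parameters considered in Ref. [4], namely $N=1.8\times10^5$, $\gamma=\sqrt8$ and $\lambda=10$, one has $T_{sc}\approx46$. The zero-point term is then $N_{zp}\approx1.4\times10^4$, while the band term is $4\lambda^2T_{sc}\approx1.9\times10^4$. The numerical temperatures in Ref. [4] were defined by the peak of $d^2N_0/dT^2$ and not by Eq. (5), so we do not compare with them directly.

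In 2D the expansion must be made about $T_*$. With $\alpha=\lambda/\sqrt{T_*}$,

$$\frac{T_c}{T_*}=1+\frac{\sqrt2\,\pi|\zeta(\frac12)|\,\alpha}{2I_2(\alpha)-\frac12\alpha I_2'(\alpha)+4\alpha^2}\;T_*^{-1/2}+O(T_*^{-2/3}). \tag{28}$$

This shift is positive and of order $N^{-1/4}$, so the exponent in Eq. (17) cannot be improved.

## VI. Conclusions

We have determined the critical temperature and condensate fraction of the trapped ideal Rashba gas at large $N$ for all coupling strengths. The semi-classical theory correctly counts the atoms outside the lowest rotational band. The excited states of that band hold a further $4\lambda^2T$ atoms. This changes the leading result in 2D and the leading finite size correction in 3D. At strong coupling it leads to two-step condensation, with $T_c\simeq N/4\lambda^2$.

Our results assume no interactions and exact axial symmetry, and we have not evaluated the constants in the error terms. We expect interactions or an in-plane anisotropy to rearrange the ring once their energy exceeds its level spacing $\hbar\omega_\perp/\lambda^2$. That problem remains open.

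## Appendix A: Low-lying spectrum

In momentum space, $h=-\frac12\nabla_k^2+\frac12(k^2+\lambda^2)+\lambda(\sigma_xk_y-\sigma_yk_x)$. The restriction $h_m$ to angular momentum $j$ depends on $m$ only through the centrifugal terms $m^2/2k^2$ and $(m+1)^2/2k^2$ of the two spin components. Hence $E_{nm}$ increases strictly with $m$.

In the oscillator basis ordered by energy, $h_m$ is tridiagonal [4]. Its off-diagonal entries are nonzero for $\lambda>0$, and its diagonal entries are distinct, so its eigenvalues are simple. They are continuous in $\lambda$ because the SO term is infinitesimally bounded relative to the oscillator.

Write the spinor as $e^{im\varphi}\big(u+v,\ ie^{i\varphi}(u-v)\big)/\sqrt{4\pi k}$, where $u$ and $v$ are the amplitudes of the lower and upper helicity. On $\Psi=(u,v)$,

$$h_m=-\frac12\partial_k^2+\frac{j^2}{2k^2}+\frac12\begin{pmatrix}(k-\lambda)^2&-j/k^2\\-j/k^2&(k+\lambda)^2\end{pmatrix}. \tag{A1}$$

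Put $\xi=k-\lambda$, $\kappa=j^2/\lambda^4$ and $U=\lambda^2/100$. We compare $h_m$ with the two oscillators on the full line

$$A_\pm=-\frac12\partial_\xi^2+\frac{\xi^2}2+\frac{j^2}{2\lambda^2}-\frac{j^2\xi}{\lambda^3}\pm C_1\kappa(1+\xi^2).$$

Choose smooth functions with $\chi^2+\bar\chi^2=1$, such that $\chi=0$ for $k\le\lambda/2$, $\chi=1$ for $k\ge3\lambda/4$, and $\Lambda\equiv\frac12(\chi'^2+\bar\chi'^2)\le C/\lambda^2$. The localization identity [17] states that, for $H=h_m$ or $A_+$,

$$\langle\Psi,H\Psi\rangle=\langle\chi\Psi,(H-\Lambda)\chi\Psi\rangle+\langle\bar\chi\Psi,(H-\Lambda)\bar\chi\Psi\rangle.$$

Since $\Lambda$ vanishes for $|\xi|<\lambda/4$, we have $\Lambda\le C\kappa\xi^2$. On the support of $\chi$,

$$\left|\frac{j^2}{2k^2}-\frac{j^2}{2\lambda^2}+\frac{j^2\xi}{\lambda^3}\right|\le24\kappa\xi^2,\qquad\frac{j|uv|}{k^2}\le4\kappa|u|^2+|v|^2,$$

and the potential acting on $v$ exceeds $\lambda^2$. On the support of $\bar\chi$ we use $-\nabla_k^2\ge0$, together with the fact that the remaining potential of $h_m$, like that of $A_+$, is at least $\lambda^2/32$. For a large enough constant $C_1$ and large $\lambda$, it follows that

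$$\begin{aligned}
\langle\Psi,h_m\Psi\rangle&\ge\langle\chi u,A_-\chi u\rangle+U\big(\|\Psi\|^2-\|\chi u\|^2\big),\\
\langle u,A_+u\rangle&\ge\langle(\chi u,0),h_m(\chi u,0)\rangle+U\|\bar\chi u\|^2.
\end{aligned}$$

Let $a_n^\pm$ be the eigenvalues of $A_\pm$. The min-max principle gives $E_{nm}\ge\min(a_n^-,U)$ and $a_n^+\ge\min(E_{nm},U)$.

Suppose $\delta_{nm}\le c_0\lambda^2$ with $c_0$ small. Then $\kappa\le2\delta_{nm}/\lambda^2+1/(4\lambda^4)$ is small. With $\omega_\pm^2=1\pm2C_1\kappa$,

$$a_n^\pm=(n+\tfrac12)\omega_\pm+\frac{j^2}{2\lambda^2}-\frac{j^4}{2\lambda^6\omega_\pm^2}\pm C_1\kappa=\delta_{nm}+\frac12+\frac1{8\lambda^2}+O\big(\kappa(1+\delta_{nm})\big).$$

These values are below $U$, so $a_n^-\le E_{nm}\le a_n^+$. In particular, $E_{00}=\frac12+\frac1{8\lambda^2}+O(\lambda^{-4})$. Every excited level has $\delta_{nm}\ge\lambda^{-2}$ and hence $\kappa\le3\delta_{nm}/\lambda^2$. Subtracting $E_{00}$ gives the first line of Eq. (4).

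If $\delta_{nm}>c_0\lambda^2$, lower $n$ and then $m$ in unit steps until $\delta\le c_0\lambda^2$. The last step changes $\delta$ by at most 1, so the level reached has $\delta\ge c_0\lambda^2/2$. Monotonicity in $n$ and $m$ gives the second line of Eq. (4).

## Appendix B: Critical number

Let $Y(t)=e^{tE_{00}}Z(t)$. In 2D put $w=P=1$. In 3D put $w=(1-e^{-\gamma t})^{-1}$ and $P=(1+E_0t)/(\gamma t)$. Expanding the Bose factors gives

$$N_c-N_{sc}-N_{zp}=\sum_{l\ge1}D(l/T),\qquad D=wY-2-PZ_{sc}.$$

For $t\le1$, Eq. (12) gives $wY=[P+O(t)]Z_{sc}$, so that

$$|D(t)|\le C(\lambda t^{-1/2}+t^{-1}). \tag{B1}$$

For $\lambda\le\lambda_0$ and $t\ge1$, the uniform gap gives $wY-2\le Ce^{-ct}$, and hence $|D|\le Ct^{-3/2}$. The sum over $l$ is then $O(T\ln(2+T))$, which proves Eq. (14) in this case.

Now let $\lambda\ge\lambda_0$. We define

$$\Theta=2\sum_{m\ge0}e^{-tm(m+1)/2\lambda^2},\qquad\Theta_0=\sqrt{2\pi}\,\lambda t^{-1/2},\qquad Y_*=\frac\Theta{1-e^{-t}},\qquad K=\frac w{1-e^{-t}}-1.$$

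Comparison with an integral gives $0\le\Theta-2\le\Theta_0$. Moreover, $|\Theta-\Theta_0|\le Ct^{1/2}/\lambda$, by Poisson summation for $t\le\lambda^2$ and by boundedness of both functions otherwise.

Let $P_*$ be $P$ with $E_{00}$ replaced by $\frac12$, so that $g_d=K-P_*/t$. We compare $D$ with

$$D_*=\Theta-2+\Theta_0\,g_d.$$

The function $g_d$ is smooth at $t=0$ and obeys $|g_d|+t|g_d'|\le C/(1+t)$. Therefore $D_*$ also satisfies Eq. (B1). Replacing the sum of $t^{-1/2}g_d$ over $t=l/T$ by an integral costs at most

$$C\,T\int_0^{1/T}t^{-1/2}dt+C\int_{1/T}^\infty t^{-3/2}dt=O(T^{1/2}).$$

Together with Eq. (13), this gives

$$\sum_{l\ge1}D_*(l/T)=4\lambda^2T+b_d\lambda T+O(\lambda T^{1/2}). \tag{B2}$$

It remains to sum $D-D_*$. Set $t_0=\lambda^{-2/3}$. By Eq. (B1), the terms with $l/T\le t_0$ contribute $O(\lambda^{2/3}T+T\ln(2+T))$. For $t>t_0$ we use the identity

$$D-D_*=w(Y-Y_*)+(\Theta-\Theta_0)K-(P-P_*)\Theta_0/t-PR.$$

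The second and third terms are $O(\lambda^{-1}t^{-3/2})$, because $K\le Ct^{-2}$ and $P-P_*=O(\lambda^{-2})$.

In the first term, an excited level with $\delta\le c_0\lambda^2$ satisfies, by Eq. (4),

$$|e^{-t\Delta}-e^{-t\delta}|\le C\lambda^{-2}t\delta(1+\delta)e^{-t\delta/2}\le C\lambda^{-2}(1+t^{-1})e^{-t\delta/4}.$$

Since $w\le C(1+t^{-1})$, these levels together contribute at most

$$C\lambda^{-2}(1+t^{-1})^2\,[Y_*(t/4)-2]\le C\lambda^{-1}t^{-7/2}+C\lambda^{-2}[\Theta(t/4)-2].$$

The remaining levels contribute at most $w\,e^{-c_0t\lambda^2/8}[Y(t_0/2)+Y_*(t_0/2)]$. This quantity and $PR$ are both bounded by $C\lambda^3e^{-ct\lambda^2}\le C\lambda^{-1}t^{-7/2}$. Altogether, for $t>t_0$,

$$|D-D_*|\le C\lambda^{-1}(t^{-7/2}+t^{-3/2})+C\lambda^{-2}[\Theta(t/4)-2].$$

For $p>1$ we have $\sum_{l>Tt_0}(l/T)^{-p}=O(Tt_0^{1-p})$. Also $\sum_l[\Theta(l/4T)-2]\le16\lambda^2T$. The terms with $l/T>t_0$ therefore sum to $O(\lambda^{2/3}T)$. With Eq. (B2), this proves Eq. (14).

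## Appendix C: Populations of the ring states

It suffices to prove Eqs. (21) and (22) along any sequence with $N\to\infty$ on which

$$N_{sc}/N\to a\in[0,\infty],\qquad 2\lambda^2T/N\to L\in[0,\infty].$$

We pass to further subsequences when needed.

By Eq. (4), and by the uniform gap for $\lambda\le\lambda_0$, all bulk states have $\Delta_i\ge c$. The excited ring states have $\Delta_{0m}\ge cm^2/\lambda^2$, and $\Delta_{0m}=\delta_{0m}[1+O(\lambda^{-2})]$ at large $\lambda$. As in Eq. (13), their saturation number is $4\lambda^2T+O(\mathcal E)$, since the cutoff $m\le\lambda$ costs only $O(\lambda T)$. Equation (14) then shows that the saturation number of the bulk is

$$B(0)=N_{sc}+O(\mathcal E). \tag{C1}$$

### 1. Grand-canonical ensemble

Let $B(\eta)$ be the bulk population at chemical potential $E_0-\eta$. Concavity of $1-e^{-u}$ gives

$$\frac{e^{\Delta/T}-1}{e^{(\Delta+\eta)/T}-1}\ge e^{-\eta/T}\frac\Delta{\Delta+\eta},\qquad\text{so}\qquad\frac{e^{-\eta/T}B(0)}{1+C\eta}\le B(\eta)\le B(0). \tag{C2}$$

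We use this in the following form:

(S) *If $\mathcal E=o(N+N_{sc})$, $\eta/T\to0$ and $\eta\le C\mathcal E/N$, then $a\le1$ and $B(\eta)/N\to a$.*

Indeed, $B(\eta)\le N$ implies $B(0)\le[1+o(1)](N+C\mathcal E)$, so $a\le1$ by Eq. (C1). Then $\mathcal E=o(N)$ and $\eta\to0$, and Eq. (C2) gives the limit.

*Proof of Eq. (21).* We have $\mathcal E=o(N_{sc})$ if $T\to\infty$, and $\mathcal E=O(1+\lambda)=o(N)$ if $T$ is bounded. Since $N_{\rm ring}\ge N-B(0)$, the limiting ring fraction is at least $\max(1-a,0)$. If it is positive, the bound $N_{\rm ring}\le2(\lambda+1)T/\eta$ gives $\eta\le C(\lambda+1)T/N$. Statement (S) then shows that it equals $1-a$.

*Proof of Eq. (22) for $L=\infty$.* For fixed $m$ we have $\Delta_{0m}/T=O(1/\lambda^2T)=o(1/N)$, while $N_0\le N$ gives $\eta/T\ge\ln(1+2/N)$. Hence $N_m/N_0\to1$ for every $m$, which forces $N_0/N\to0$. This agrees with Eq. (22), because $y\to0$.

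*Proof of Eq. (22) for $L<\infty$.* Equation (16) gives $\mathcal E=o(N+N_{sc})$. The excited ring states obey $N_m/N\le C/m^2$, so we may take limits term by term in the ring. Let $N\eta/T\to\theta\in[2,\infty]$.

- If $\theta=\infty$, every $N_m/N$ tends to zero, and so does the ring fraction. Equation (C1) then requires $a\ge1$, so $f\to0$.
- If $\theta<\infty$ and $L=0$, statement (S) applies. The excited ring states hold $O(\lambda^2T)=o(N)$ atoms, and each bulk state holds $O(T)=o(N)$. Thus $N_0/N\to1-a=2/\theta$, and $y\to\infty$.
- If $\theta<\infty$ and $L>0$, statement (S) applies again, and $T=o(N)$ forces $\lambda\to\infty$. With $\nu=L\theta$, we get $N_m/N\to2L/[\nu+m(m+1)]$. These fractions sum to $1-a$, and $y\to(1-a)/L$. This is Eq. (23).

### 2. Canonical ensemble

Let $S=\sum_in_i$ be a sum over the excited states of independent geometric variables, with $\Pr(n_i\ge k)=e^{-k\Delta_i/T}$. The remaining $N-S$ atoms can be placed in the ground doublet in $N-S+1$ ways. Up to a factor independent of $N$, the canonical partition function is therefore $q_N=\mathbb E(N+1-S)_+$, where $u_+=\max(u,0)$. The populations are

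$$N_m=2\sum_{k=1}^Ne^{-k\Delta_{0m}/T}\,\frac{q_{N-k}}{q_N}. \tag{C3}$$

Suppose first that $a<1$ and $L<\infty$, so that $T=o(N)$. The bulk part of $S$ has mean $aN+o(N)$ and variance at most $B(0)(1+CT)=o(N^2)$. In the ring, each $n_i/N$ converges in distribution to an exponential variable of mean $L/[m(m+1)]$. The ring states with $m>m_0$ contribute at most $C/m_0$ to the mean of $S/N$. Hence $S/N\to a+LX$ in distribution, where

$$X=\sum_{m\ge1}\frac{\tau_m+\tau_m'}{m(m+1)}$$

and $\tau_m,\tau_m'$ are independent exponential variables of mean 1.

It follows that $q_{\lfloor uN\rfloor}/N\to\mathbb E(u-a-LX)_+$ uniformly for $0\le u\le1$. The limit is positive at $u=1$, because $X$ takes arbitrarily small values with positive probability. For $L>0$, Eq. (C3) becomes Eq. (24) with $Q(y)=\mathbb E(y-X)_+$. For $L=0$ it gives $N_0/N\to1-a$, and the other doublets hold $o(N)$ atoms.

The Laplace transform of $Q$ is

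$$\frac1{s^2}\prod_{m\ge1}\left[1+\frac s{m(m+1)}\right]^{-2}=\frac{\pi^2}{\cosh^2\big(\pi\sqrt{s-1/4}\big)}=\sum_{m\ge0}\left[\frac{(2m+1)^2}{[s+m(m+1)]^2}-\frac2{s+m(m+1)}\right].$$

Inverting the last form gives the first series in Eq. (25). Expanding the middle form in powers of $e^{-2\pi\sqrt{s-1/4}}$ and inverting gives the second.

In the remaining cases, $a\ge1$ or $L=\infty$, we must show that $N_0/N\to0$. We use the monotonicity of canonical occupations [18] and the comparison of ensembles in Ref. [19], and give the argument for completeness.

The sequence $q_N$ is a convolution of geometric sequences and is therefore log-concave. Each ratio $q_{N-k}/q_N$ is then nondecreasing in $N$, and so is $N_0^{\rm can}$. In the grand-canonical state with mean number $N$ and fluctuating number $\mathcal N$, this gives

$$N_0^{\rm gc}\ge\Pr(\mathcal N\ge N)\,N_0^{\rm can}.$$

Let $W=\mathcal N-N$. Its variance is $V=\sum_iv_i\ge1$, where $v_i=\bar n_i(1+\bar n_i)$ and $\bar n_i$ is the mean occupation. Its fourth moment is $3V^2+\sum_iv_i(1+6v_i)\le10V^2$. Hölder's inequality gives $(\mathbb E|W|)^2\ge V/10$, and the Cauchy–Schwarz inequality gives

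$$\Pr(W>0)\ge\frac{(\mathbb E|W|)^2}{4V}\ge\frac1{40}.$$

Thus $N_m^{\rm can}\le N_0^{\rm can}\le40N_0^{\rm gc}=o(N)$, which completes the proof of Eq. (22).
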